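\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\od}{\mathrm{OD}}
\newcommand{\rod}{\mathrm{ROD}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rG}{\mathbin{\mathsf{G}}}
\newcommand{\Go}{\mathcal{G}_0}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\we}{{}^{\frown}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\hoc}{\leq_{\mathrm c}}
\newcommand{\emc}{\sqsubseteq_{\mathrm c}}

\begin{document}

\title{On a complete metric behind the dichotomy for definable graphs
in the Solovay model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kanovei proved that in the Solovay model a real--ordinal definable
graph on reals either has a real--ordinal definable colouring by
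countable ordinals or receives a continuous homomorphism from $\Go$,
but not both. For locally countable graphs and for acyclic graphs the
homomorphism can be taken injective. We give a short proof of the whole
theorem. The two injective cases are settled by one argument, which
applies whenever each vertex lies on at most countably many odd cycles.

The proof rests on the fact that, in this model, the topology generated
by the ordinal definable sets is completely metrizable.
\end{abstract}

\section*{Introduction}

Kechris, Solecki, and Todorcevic~\cite{kst} showed that a single graph,
$\Go$, accounts for every failure of countable Borel colourability
among analytic graphs. Kanovei~\cite{kan} found the corresponding
theorem for all definable graphs in the Solovay model. This note
simplifies the proof of his theorem. We begin with the definitions.

Let $\cD=2^\omega$. A \emph{graph on reals} is a symmetric irreflexive
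relation ${\rG}\subseteq\cD^2$. A set is \emph{discrete} if no two of
its points are adjacent, and a \emph{colouring} is a function on $\cD$
with discrete fibres. A \emph{cycle} consists of $n\geq3$ distinct
vertices with $x_1\rG x_2\rG\cdots\rG x_n\rG x_1$; it is \emph{odd} if
$n$ is odd. A graph is \emph{acyclic} if it has no cycles, and
\emph{locally countable} if no vertex has uncountably many neighbours.

Fix strings $\sigma_n\in2^n$ such that every finite binary string is
extended by one of them. The edges of $\Go$ join
\[
\sigma_n\we0\we z\quad\text{and}\quad\sigma_n\we1\we z
\qquad(n\in\omega,\ z\in\cD).
\]
We write $\Go\hoc{\rG}$ if some continuous $H:\cD\to\cD$ is a
\emph{homomorphism}, that is, sends edges of $\Go$ to edges of $\rG$.
We write $\Go\emc{\rG}$ if there is an injective such $H$, called an
\emph{embedding}.

\begin{theorem}[{\cite[Section 6]{kst}}]\label{tkst}
An analytic graph $\rG$ on reals has no countable Borel colouring if
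and only if $\Go\hoc{\rG}$. For locally countable graphs and for
acyclic graphs this is also equivalent to $\Go\emc{\rG}$.
\end{theorem}

Theorem~\ref{tkst} will not be used. Our subject is the following
result, in which $\od[p]$ means definable from the real $p$ and
ordinals, and $\rod$ means $\od[p]$ for some real $p$.

\begin{theorem}\label{main}
In the Solovay model, exactly one of the following holds for each
$\rod$ graph $\rG$ on reals:
\begin{enumerate}
\item[\rm(I)] $\rG$ has a $\rod$ colouring by countable ordinals;
\item[\rm(II)] $\Go\hoc{\rG}$.
\end{enumerate}
In case {\rm(I)}, if $\rG$ is $\od[p]$ then the colouring can be taken
$\od[p]$. In case {\rm(II)}, we have $\Go\emc{\rG}$ provided that
\begin{enumerate}
\item[$(\ast)$] each vertex lies on at most countably many odd cycles
of $\rG$.
\end{enumerate}
\end{theorem}

Locally countable graphs and acyclic graphs satisfy $(\ast)$, so this
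contains the main theorem of \cite{kan}, Theorem~2 there. (The other
result of \cite{kan}, on $\boldsymbol\Sigma^1_2$ graphs, is not
considered here.) An example of Lecomte \cite[Theorem~10]{lec} shows
that $(\ast)$ cannot simply be omitted.

Kanovei's proof builds a system of $\od$ sets for the vertices and
$\od$ relations for the edges of finite trees. The system has to meet
enumerated families of dense sets, and each shrinking has to be
propagated through the tree. The two embedding cases need different
modifications. Later proofs of Theorem~\ref{tkst} use a transfinite
derivative (Miller~\cite{mil}) or a $\sigma$-ideal of sets of finite
homomorphisms (Bernshteyn~\cite{ber}; see the account in \cite{mw}),
and attach to every edge a witness from an auxiliary space. For the
Solovay model the closest recent work is that of Zapletal
\cite[Theorem~6.5]{zap}. He obtains the alternative between (II) and a
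well-ordered cover by discrete sets within an axiomatization of the
model that includes a game of Gandy--Harrington type. That statement
does not cover embeddings.

We show instead that there is one complete metric on $\cD^2$ in which
\emph{all} $\od$ sets are closed, and for which they form a base. In
particular an $\od$ graph is closed, and so is every projection of an
$\od$ set of tuples. The homomorphism then comes from Cantor's
intersection theorem. Its construction needs no dense sets, games,
derivatives, ideals, or witnesses for edges, and the same construction
gives the embedding.

Several ingredients are borrowed. The $\od$ topology and the division
into cases come from \cite{kan,ulm}. Kanovei proves there that the
topology is locally second countable, and remarks in \cite{kan} that it
is strong Choquet; Lemma~\ref{metric} sharpens these facts, by way of
the classical analysis of intermediate generic extensions
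\cite[Chapter~15]{jech}. Doubling a set of finite homomorphisms is the
device of \cite{ber}, related to the configurations of \cite{mil}. The
embedding argument merges the two ideas of \cite{kan}, parity of paths
and ordinal indices of neighbours. No priority is claimed for a
condition such as $(\ast)$: to my recollection, a common generalization
of the two cases for analytic graphs is due to Louveau.

Section~\ref{somo} recalls the standard facts on the model, and
Section~\ref{topo} produces the metric. Section~\ref{dich} proves
incompatibility and gives the colouring. Sections \ref{homo} and
\ref{embe} give the homomorphism and the embedding.

\subsection*{Notation}

\emph{Reals} are points of $\cD$, and pairs of reals are coded as reals
by interleaving. The image of $X$ under $F$ is $F''X$. A \emph{Polish}
space is a separable completely metrizable space; $G_\delta$ subsets of
Polish spaces are Polish.

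\section{The Solovay model}\label{somo}

Throughout, $\Omega$ is inaccessible in $\rL$ and the universe $\rV$ is
a generic extension of $\rL$ by the Levy collapse
$\mathrm{Coll}(\omega,{<}\Omega)$. We use two facts of
Solovay~\cite{sol} (see also \cite[Chapter~26]{jech}), valid for every
real $p$.
\begin{enumerate}
\item[(S1)] $\Omega=\omega_1$ is inaccessible in $\rL[p]$, and every
real lies in a generic extension $\rL[p][g]\subseteq\rV$ by a forcing
which belongs to $\rL_\Omega[p]$.

\item[(S2)] For every $\od[p]$ set $X\subseteq\cD$ there is a formula
$\varphi$, with $p$ and ordinals as parameters, such that
$X=\{x\in\cD:\rL[p,x]\models\varphi(x)\}$.
\end{enumerate}
By (S1), a set in $\rL_\Omega[p]$ is countable and has only countably
many subsets in $\rL[p]$.

\begin{lemma}\label{local}
Let $g$ be generic over $\rL[p]$, let $\tau\in\rL[p]$ be a name for a
real, and let $X\subseteq\cD$ be an $\od[p]$ set containing $\tau[g]$.
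There is a condition $b\in g$ such that $\tau[g']\in X$ for every
generic $g'$ containing $b$.
\end{lemma}

\begin{proof}
Take $\varphi$ from (S2), and $b\in g$ forcing
``$\rL[p,\tau]\models\varphi(\tau)$''.
\end{proof}

\section{The ordinal definable topology}\label{topo}

The \emph{$\od[p]$ topology} on $\cD$, or on $\cD^2$, has the $\od[p]$
subsets as a base. It refines the usual topology, and every $\od[p]$
set is clopen in it. On $\cD^2$ we do not mean the product topology:
the two spaces are homeomorphic by interleaving.

\begin{lemma}\label{metric}
For every real $p$, the $\od[p]$ topology on $\cD$ is completely
metrizable, and it has a base enumerated by an $\od[p]$ sequence
$\ang{U_\alpha:\alpha<\omega_1}$.
\end{lemma}

\begin{proof}
Call a pair $\ang{B,\ang{b_n:n\in\omega}}\in\rL_\Omega[p]$ a
\emph{chart} if, in $\rL[p]$, $B$ is a complete Boolean algebra
completely generated by the elements $b_n$. Given a chart, let $S$ be
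the set of ultrafilters $g$ on $B$ which are generic over $\rL[p]$,
that is, satisfy
\begin{equation}\label{gen}
\textstyle\bigvee Z\in g\ \Longrightarrow\ Z\cap g\neq\emptyset
\qquad\text{for all }Z\subseteq B,\ Z\in\rL[p].
\end{equation}
The ultrafilters form a closed subset of the Polish space $2^B$, and
\eqref{gen} is a countable list of open conditions. So $S$ is Polish.
The clopen sets $S_b=\{g\in S:b\in g\}$, $b\in B$, form a base. Define
$\pi:S\to\cD$ by
\[
\pi(g)(n)=1\iff b_n\in g .
\]

The map $\pi$ is injective. Indeed, if $\pi(g)=\pi(g')$ then $g$ and
$g'$ agree on the generators. Agreement passes to complements and, by
\eqref{gen}, to suprema of sets in $\rL[p]$. Hence $g=g'$, by induction
on the stages in which $B$ is generated in $\rL[p]$. With the $\od[p]$
topology on $\cD$, the map $\pi$ is continuous by Lemma~\ref{local},
and it is open because each $\pi''S_b$ is $\od[p]$. Thus $\pi$ is a
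homeomorphism onto an open set.

Every real $x$ is in the range of some such $\pi$. By (S1), $x=\tau[g]$
for a generic ultrafilter $g$ on an algebra in $\rL_\Omega[p]$ which is
complete in $\rL[p]$. Let $b_n$ be the Boolean value of
``$\tau(n)=1$'', and let $B$ be the complete subalgebra which these
values generate in $\rL[p]$. Then $g\cap B$ satisfies \eqref{gen}, and
$\pi(g\cap B)=x$.

Consequently the sets $\pi''S_b$, over all charts and all $b$, form a
base of Polish subspaces. The canonical well-ordering of
$\rL_\Omega[p]$ lists them in an $\od[p]$ sequence
$\ang{U_\alpha:\alpha<\omega_1}$. The sets
$U_\alpha\setminus\bigcup_{\beta<\alpha}U_\beta$ partition $\cD$. They
are $\od[p]$, hence clopen, hence Polish. Choose a compatible complete
metric bounded by $1$ on each of them, and put points of different
pieces at distance~$1$.
\end{proof}

The metric need not be definable. As a first application we recover a
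well-known fact, which is needed only for the embedding.

\begin{corollary}\label{ctble}
Every member of a countable $\od[p]$ set of reals is $\od[p]$.
\end{corollary}

\begin{proof}
The members which are not $\od[p]$ form a countable $\od[p]$ set,
closed in the $\od[p]$ topology. If it is nonempty, the Baire category
theorem gives it an isolated point $x$. Then $\{x\}$, and so $x$, is
$\od[p]$, a contradiction.
\end{proof}

\section{The dichotomy}\label{dich}

We now start the proof of Theorem~\ref{main}.

\subsection{Incompatibility}

This is the usual category argument of \cite{kst}. If (I) and (II) both
hold, composition gives a colouring of $\Go$ by ordinals which is
$\od[p]$ for some real $p$. By (S1) there is a Cohen real $z$ over
$\rL[p]$. Its colour class $X$ is $\od[p]$, so by Lemma~\ref{local}
there is a string $u$ such that $X$ contains all Cohen reals over
$\rL[p]$ extending $u$. Take $\sigma_n\supseteq u$. Then $X$ contains
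the adjacent reals $\sigma_n\we0\we z$ and $\sigma_n\we1\we z$, a
contradiction.

\subsection{The two cases}

For the rest of the paper fix an $\od[p]$ graph $\rG$. We suppress $p$,
writing $\od$ for $\od[p]$ and $\od[x]$ for $\od[p,x]$. Consider the
$\od$ set
\[
A=\{x\in\cD:\text{no discrete $\od$ set contains }x\}.
\]

If $A=\emptyset$, let $c(x)$ be the least $\alpha$ such that $U_\alpha$
is discrete and contains $x$. It exists because the sets $U_\alpha$
form a base. Then $c$ is an $\od$ colouring by countable ordinals, and
(I) holds.

From now on assume that $A\neq\emptyset$. By the definition of $A$,
\begin{equation}\label{edge}
\text{every nonempty $\od$ subset of $A$ contains two adjacent points.}
\end{equation}

\section{The homomorphism}\label{homo}

By Lemma~\ref{metric}, fix a complete metric for the $\od$ topology on
$\cD^2$. For a set $N$ of maps $2^n\to A$ and strings $u,v\in2^n$, put
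\[
N(u)=\{h(u):h\in N\},\qquad N(u,v)=\{\ang{h(u),h(v)}:h\in N\}.
\]
The \emph{halves} of a map $h:2^{n+1}\to A$ are the maps
$h_0,h_1:2^n\to A$ given by $h_i(u)=h(u\we i)$. We shall find sets
$N_n$, $n\in\omega$, with three properties.
\begin{enumerate}
\item[C-1:] $N_n$ is a nonempty $\od$ set of maps $2^n\to A$.
\item[C-2:] If $h\in N_{n+1}$, then $h_0,h_1\in N_n$ and
$h_0(\sigma_n)\rG h_1(\sigma_n)$.
\item[C-3:] $N_n(u,v)$ has diameter at most $2^{-n}$ for all
$u,v\in2^n$.
\end{enumerate}

Assume this done. Each $N_n(u,v)$ is $\od$, hence closed, and C-2 gives
$N_{n+1}(u\we i,v\we i)\subseteq N_n(u,v)$. So Cantor's intersection
theorem shows that, whenever $a,b\in\cD$ agree at all places $n\geq m$,
\begin{equation}\label{cantor}
\bigcap_{n\geq m}N_n(a\res n,b\res n)\quad\text{is a singleton.}
\end{equation}

For $a=b$ the point lies on the diagonal; call it $\ang{H(a),H(a)}$.
Thus $H(a)$ is the only real common to the decreasing sets
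$N_n(a\res n)$. If $a\res n=a'\res n$, the corresponding diagonal
points are within $2^{-n}$ of each other. Since the $\od$ topology
refines the usual one, $H$ is continuous.

Now let $a=\sigma_k\we0\we z$ and $b=\sigma_k\we1\we z$, and let
$\ang{x,y}$ be the point given by \eqref{cantor} with $m=k+1$. Then
$x\in N_n(a\res n)$ and $y\in N_n(b\res n)$ for all $n>k$, so $x=H(a)$
and $y=H(b)$. By C-2,
\[
\ang{H(a),H(b)}\in N_{k+1}(\sigma_k\we0,\sigma_k\we1)\subseteq{\rG}.
\]
Hence $H$ witnesses $\Go\hoc{\rG}$.

\subsection*{Construction of the sets}

Let $M_0$ be the set of all maps $2^0\to A$. Once $N_n$ is defined, let
\[
M_{n+1}=\{h:\ h_0,h_1\in N_n\ \text{ and }\
h_0(\sigma_n)\rG h_1(\sigma_n)\}.
\]
This $\od$ set is nonempty, by \eqref{edge} applied to $N_n(\sigma_n)$.

To get $N_n$ from $M_n$, pick any $f\in M_n$. For all $u,v\in2^n$
choose an $\od$ neighbourhood $R_{uv}$ of $\ang{f(u),f(v)}$ of diameter
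at most $2^{-n}$, and put
\[
N_n=\{h\in M_n:\ang{h(u),h(v)}\in R_{uv}\text{ for all }u,v\in2^n\}.
\]
This set contains $f$, and it is $\od$ because only finitely many $\od$
sets enter its definition. So C-1, C-2, C-3 hold, and the dichotomy is
proved.

\section{The embedding}\label{embe}

It remains to make $H$ injective under $(\ast)$. The $\od[x]$ reals
have a well-ordering definable uniformly from $x$. Put
$r(x,y)=\xi+1$ if $y$ is the $\xi$th of them, and $r(x,y)=0$ if $y$ is
not $\od[x]$. Each fibre of $r$ is an $\od$ subset of $\cD^2$.

In the construction above, take each $R_{uv}$ inside a fibre of $r$.
When $f(u)\neq f(v)$, take it also inside a product of two disjoint
basic clopen sets of the Cantor space. This gives two more properties,
for all $u,v\in2^n$.
\begin{enumerate}
\item[C-4:] $r$ is constant on $N_n(u,v)$.
\item[C-5:] If $N_n(u)$ meets $N_n(v)$, then $h(u)=h(v)$ for some
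$h\in N_n$ (namely, for $h=f$).
\end{enumerate}

\begin{lemma}\label{disj}
If $\rG$ satisfies $(\ast)$, then for each $n$ the sets $N_n(u)$,
$u\in2^n$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $T_n$ be the graph on $2^n$ whose edges join $\sigma_k\we0\we w$
and $\sigma_k\we1\we w$, for $k<n$ and $w\in2^{n-k-1}$. Then $T_{n+1}$
consists of two copies of $T_n$ and one edge between the two copies of
$\sigma_n$. By induction, $T_n$ is connected and, by C-2, every map in
$N_n$ sends edges of $T_n$ to edges of $\rG$.

The lemma is trivial for $n=0$. Suppose it holds for $n$ and fails for
$n+1$. Since $N_{n+1}(u\we i)\subseteq N_n(u)$, the two sets which meet
are $N_{n+1}(u\we0)$ and $N_{n+1}(u\we1)$ for a single $u\in2^n$. By
C-5 there is $h\in N_{n+1}$ with $h_0(u)=h_1(u)$.

Take a shortest path $\sigma_n=u_0,u_1,\dots,u_m$ in $T_n$ from
$\sigma_n$ to the set of vertices at which $h_0$ and $h_1$ agree. Put
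$x=h_0(u_m)=h_1(u_m)$. Since $h_0(u_0)\rG h_1(u_0)$, we have $m\geq1$.
The $2m+1$ reals
\[
h_0(u_0),\ \dots,\ h_0(u_{m-1}),\ x,\ h_1(u_{m-1}),\ \dots,\ h_1(u_0)
\]
are distinct, by the induction hypothesis and the minimality of $m$.
They therefore form an odd cycle through $x$.

By $(\ast)$, the vertices of all odd cycles through $x$ form a
countable $\od[x]$ set. By Corollary~\ref{ctble}, the distinct reals
$y_0=h_0(u_{m-1})$ and $y_1=h_1(u_{m-1})$ are both $\od[x]$, so
$r(x,y_0)\neq r(x,y_1)$. But both pairs $\ang{x,y_i}$ belong to
$N_n(u_m,u_{m-1})$, contrary to C-4.
\end{proof}

Since $H(a)\in N_n(a\res n)$ for all $a$ and $n$, Lemma~\ref{disj}
shows that $H$ is injective. This completes the proof of
Theorem~\ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{ber}
A.~Bernshteyn, note on the proof of the $G_0$ dichotomy, 2024 (cited
here through \cite{mw}).

\bibitem{jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

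\bibitem{kan}
V.~Kanovei, On a dichotomy related to colourings of definable graphs in
generic models, arXiv:math/9606205 (1996). See also: Two dichotomy
theorems on colourability of non-analytic graphs, \emph{Fund. Math.}
154 (1997), 183--201.

\bibitem{ulm}
V.~Kanovei, An Ulm-type classification theorem for equivalence
relations in Solovay model, \emph{J. Symbolic Logic} 62 (1997),
1333--1351.

\bibitem{kst}
A.~S.~Kechris, S.~Solecki, and S.~Todorcevic, Borel chromatic numbers,
\emph{Adv. Math.} 141 (1999), 1--44.

\bibitem{lec}
D.~Lecomte, On minimal non-potentially closed subsets of the plane,
\emph{Topology Appl.} 154 (2007), 241--262.

\bibitem{mw}
T.~Matos-Wiederhold, A concise proof of the $L_0$ dichotomy,
arXiv:2604.02589 (2026).

\bibitem{mil}
B.~D.~Miller, The graph-theoretic approach to descriptive set theory,
\emph{Bull. Symbolic Logic} 18 (2012), 554--575.

\bibitem{sol}
R.~M.~Solovay, A model of set-theory in which every set of reals is
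Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.

\bibitem{zap}
J.~Zapletal, Independence relations in the Solovay model I,
arXiv:2508.06449 (2025).

\end{thebibliography}

\end{document}
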